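# High degrees in uniform recursive directed acyclic graphs with arbitrary freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degrees in a growing random graph in which each new vertex connects to $m$ uniformly chosen active vertices, while a prescribed sequence determines the steps at which a uniform active vertex is frozen. Engel and Lodewijks described the high degrees when the number of active vertices at late times $i$ is at least $i^{1/2+\delta}$. We remove this assumption. For every freezing sequence, every size and every $d$, the number of active (or frozen) vertices of degree at least $d$ is within total variation distance $C_m\,d^{-1/2}(1-(2m+1)^{-2})^d$ of a Poisson variable. This rate is optimal up to the constant, and it appears to be new even for random recursive trees. We also find a necessary and sufficient condition for the degrees of typical active vertices to have asymptotically independent geometric tails in the range considered by Engel and Lodewijks. Further consequences are a strong law that they conjectured, and their limit theorem for labels and greedy paths under weaker hypotheses. The proofs combine the Kingman coalescent with negative association.

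## 1. Introduction

Uniform attachment is among the simplest models of a growing network. Vertices arrive one at a time, and each sends edges to $m$ earlier vertices chosen uniformly. For $m=1$ this is the random recursive tree. Devroye and Lu [7] found the first-order growth of the maximum degree for every $m$. For trees, Goh and Schmutz [11] found its limiting distribution, and Addario-Berry and Eslava [1] proved a Poisson limit for the near-maximal degrees. Eslava [9] used the Stein–Chen method to obtain error bounds for degrees $d$ in part of the range $\log n<d<2\log n$, and suggested that the lower restriction could be relaxed. Counts of vertices of fixed degree are asymptotically normal by work of Janson [14]; see also [13].

Bellin, Blanc-Renaudie, Kammerer and Kortchemski [3, 4] introduced freezing in the tree case: at prescribed steps a uniform active vertex stops accepting edges. Desmarais [5] proved normal limit laws for fixed degrees when the freezing steps are i.i.d. The closest work to ours is that of Engel and Lodewijks [8], who treat every $m$. They prove that typical degrees are asymptotically independent with geometric tails, and derive Poisson and normal limits for the near-maximal degrees. They also describe the labels and greedy paths of high-degree vertices, extending [6, 10, 16]. Their results for several vertices, and for degree counts, need the number of active vertices to grow faster than the square root of time. This excludes, for instance, freezing driven by a critical random walk.

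This article determines which parts of that picture depend on the freezing sequence. The joint tail formula of [8] does, and we identify exactly when it holds for active vertices in their range of degrees. The Poisson approximation does not: it holds for all sequences, at one optimal rate. Like [1, 3, 8], we use a time-reversed coalescent construction. We replace the method of moments by negative association and a covariance inequality whose right-hand side can be bounded uniformly in the sequence.

## 2. Model definition and results

Fix $m\in\mathbb N$ and put $\theta=(m+1)/m$. A *choice sequence* is a vector $\mathbf x\in\{-1,1\}^n$ such that $A_i:=x_1+\dots+x_i\ge1$ for all $i\in[n]$. We set $A_0=0$ and build a graph from the empty graph as follows.

- If $x_i=1$ (an *attachment step*), add an active vertex with label $i$. It sends edges to a uniform set of $m_i:=\min\{m,A_i-1\}$ of the other active vertices.
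- If $x_i=-1$ (a *freezing step*), freeze a uniform active vertex.

Let $\deg_t(v)$ be the in-degree of $v$ at time $t$. Let $\mathbb A_n$ and $\mathbb F_n$ be the sets of active and frozen vertices at time $n$, of sizes $A_n$ and $F_n$. In limit statements $\mathbf x$ may depend on $n$.

Sums and products marked $+$ run over attachment steps, and those marked $-$ over freezing steps. Define
$$h_t=\sum\nolimits^+_{i\le t}\frac1{A_i},\qquad \Sigma_t=\sum\nolimits^+_{t<i\le n}\frac1{A_i^2}.$$
An attachment step is *small* if $A_i\le m$, and $Q_n$ denotes the number of small steps. Step 1 is always small, and for $m=1$ it is the only small step. Unless stated otherwise, constants $C$ depend on $m$ only.

For comparison, [8] assumes that for some $I=I(n)\to\infty$ and suitable constants $\delta,\epsilon,\eta$,
$$A_i\ge i^{1/2+\delta}\quad(I\le i\le n),\qquad h_I\le\epsilon h_n,\qquad I\le F_n^{\eta}. \tag{2.1}$$
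This forces $Q_n\le I$ for large $n$.

### 2.1. Statement of the main results

**The joint degree distribution.** Let $V_1,\dots,V_k$ be distinct uniform active vertices, and let $V_{k+1},\dots,V_{k+\ell}$ be distinct uniform frozen vertices. For positive integers $d_v$, define the relative error
$$\mathrm{err}=1-\theta^{d_1+\dots+d_{k+\ell}}\,\mathbb P\big(\deg_n(V_v)\ge d_v\text{ for all }v\big).$$

**Theorem 2.1.** *Fix $k,\ell\ge 0$ and $c\in(0,m+1)$. There are $C,\gamma>0$, depending only on $m,k,\ell,c$, such that the following hold for every choice sequence and every $0\le t\le n$.*

*(i) If $d_v\le c(h_n-h_t)$ for $v\le k$ and $d_v\le c\log(F_n/Q_n)$ for $v>k$, then*
$$0\le \mathrm{err}\le C\big(\Sigma_t+e^{-\gamma(h_n-h_t)}+(Q_n/F_n)^\gamma\big).$$
*The first two terms are omitted if $k=0$, and the last if $\ell=0$.*

*(ii) If the condition for $v\le k$ is replaced by $d_v\le c\log A_n$, then the first two terms can be replaced by $A_n^{-\gamma}$.*

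*(iii) Let $k\ge2$ and $\mu=(m+1)(h_n-h_t)$. If $\min\{d_1,d_2\}\ge\mu+2\sqrt\mu$, then $\mathrm{err}\ge\min\{1,\Sigma_t\}/(4m^2)$.*

Under (2.1) with $\epsilon,\eta<1-c/(m+1)$, part (i) with $t=I$ and a larger value of $c$ gives [8, Theorem 2.4], including its error rate. Part (ii) needs no lower bound on the $A_i$ for $i<n$. Parts (i) and (iii) together give the exact condition for the range of degrees in [8].

**Corollary 2.2.** *Let $k\ge2$ and $\ell=0$. Then $\mathrm{err}\to0$ uniformly over $d_1,\dots,d_k\le ch_n$, for every $c<m+1$, if and only if*
$$\lim_{n\to\infty}\ \sum\nolimits^+_{i\le n:\ h_i>\delta h_n}A_i^{-2}=0\qquad\text{for every }\delta\in(0,1). \tag{2.2}$$

**Large degrees.** For $U\in\{\mathbb A_n,\mathbb F_n,\mathbb A_n\cup\mathbb F_n\}$, let $Z_d(U)$ and $Z_{\ge d}(U)$ count the vertices of $U$ of degree exactly $d$ and at least $d$. Put
$$\lambda_d(U)=\mathbb EZ_{\ge d}(U),\qquad \rho=1-\frac1{(2m+1)^2},\qquad\varepsilon_d=\frac{\rho^d}{\sqrt d}.$$
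The next theorem is our main result.

**Theorem 2.3.** *There is $C=C(m)$ such that the following hold for every $n$, every choice sequence and all $d,d'\ge1$.*

*(i) For $Z=Z_d(U)$ and for $Z=Z_{\ge d}(U)$,*
$$d_{TV}\big(Z,\mathrm{Poi}(\mathbb EZ)\big)\le C\min\{1,\mathbb EZ\}\,\varepsilon_d .$$

*(ii) The family $\big((Z_j(\mathbb A_n))_{j\ge d},(Z_j(\mathbb F_n))_{j\ge d'}\big)$ is within total variation distance*
$$C\big(\lambda_d(\mathbb A_n)\varepsilon_d+\lambda_{d'}(\mathbb F_n)\varepsilon_{d'}\big)$$
*of a family of independent Poisson variables with the same means.*

*(iii) The rate in (i) is optimal. Without freezing, $Z=Z_{\ge d}(\mathbb A_n)$ satisfies*
$$\liminf_{n\to\infty}d_{TV}\big(Z,\mathrm{Poi}(\mathbb EZ)\big)\ge\varepsilon_d/C .$$

For random recursive trees the rate is $(8/9)^d/\sqrt d$, and no relation between $d$ and $n$ is needed.

**Corollary 2.4.** *The following hold for arbitrary choice sequences.*

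*(i) Uniformly in $n$, $\mathbf x$ and $d\ge1$,*
$$\mathbb P\big(\max_{v\in U}\deg_n(v)\ge d\big)=(1+O(\varepsilon_d))\big(1-e^{-\lambda_d(U)}\big).$$

*(ii) If $d\to\infty$ and $\lambda_d(U)\to\infty$, then $(Z-\mathbb EZ)/\sqrt{\mathbb EZ}$ is asymptotically standard normal, for $Z=Z_d(U)$ and for $Z=Z_{\ge d}(U)$. If this applies to both $\mathbb A_n$ and $\mathbb F_n$, possibly with different degrees, the two limits are independent.*

An exact formula for the means is given in Lemma 3.1. To make them explicit, let $U\in\{\mathbb A_n,\mathbb F_n\}$ from now on in this subsection, and set $Q(\mathbb A_n)=1$ and $Q(\mathbb F_n)=Q_n$.

**Proposition 2.5.** *For every choice sequence with $U\neq\emptyset$, every $d\ge1$ and every $\kappa\in(0,1]$,*
$$0\le1-\frac{\lambda_d(U)}{|U|\theta^{-d}}\le\Big(1-\frac\kappa{m+1}\Big)^{-d}\Big(\frac{(m+1)Q(U)}{|U|}\Big)^{\kappa}.$$

Call $U$ *regular* if $|U|\to\infty$ and $Q(U)\le|U|^\eta$ for some fixed $\eta<\eta_*:=1-1/((m+1)\log\theta)$. Thus $\mathbb A_n$ is regular as soon as $A_n\to\infty$. For $m=1$, the set $\mathbb F_n$ is regular as soon as $F_n\to\infty$.

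**Corollary 2.6.** *Let $U$ be regular, and put $\nu_d=(1-\theta^{-1})\theta^{-d}|U|$.*

*(i) For fixed $J$, the counts $Z_d(U)$ with $d\ge\log_\theta|U|-J$ are within total variation distance $o(1)$ of independent Poisson variables with means $\nu_d$. This holds jointly for $\mathbb A_n$ and $\mathbb F_n$ if both are regular.*

*(ii) Suppose that $d\to\infty$ and $\nu_d\to\infty$, and that either $Q(U)=|U|^{o(1)}$ or $d\sim\log_\theta|U|$. Then $(Z_d(U)-\nu_d)/\sqrt{\nu_d}$ is asymptotically standard normal.*

Together with Corollary 2.4(ii), this contains Theorems 2.7 and 2.11 of [8]. For active vertices, the central limit theorem now covers every diverging $d$ with diverging mean, instead of $d=\log_\theta A_n-o(\log n)$. It cannot extend to fixed $d$ with this normalisation, as the proof of Theorem 2.3(iii) shows. We do not treat the Gaussian fluctuations at fixed $d$ for general sequences, but we prove the strong law conjectured in [8].

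**Corollary 2.7.** *Fix an infinite choice sequence and $d\ge0$. Then $Z_d(U)/|U|\to(1-\theta^{-1})\theta^{-d}$ and $Z_{\ge d}(U)/|U|\to\theta^{-d}$ almost surely, for $U=\mathbb A_n$ if $A_n/\log n\to\infty$, and for $U=\mathbb F_n$ if $F_n/Q_n\to\infty$.*

**Labels and greedy paths.** Identify vertices with their labels. The *greedy path* from $v$ repeatedly moves to the out-neighbour with the largest label until it reaches vertex 1. Let $u_n(v)$ be its number of edges.

**Theorem 2.8.** *Assume (2.2) and $Q_n=o(\sqrt{h_n})$. Fix $k\geq1$. For $v\in[k]$ let $d_v\to\infty$ with $d_v/h_n\to b_v\in[0,m+1)$, and put $r_v=mb_v/((m+1)^2-b_v)$. Conditionally on $\deg_n(V_v)\ge d_v$ for all $v\in[k]$,*
$$\left(\frac{u_n(V_v)-mh_n+\frac m{m+1}d_v}{\sqrt{mh_n-\frac m{(m+1)^2}d_v}},\ \frac{h_{V_v}-h_n+\frac1{m+1}d_v}{\sqrt{d_v}/(m+1)}\right)_{v\in[k]}\xrightarrow{\ d\ }\big(\sqrt{r_v}\,M_v+\sqrt{1-r_v}\,N_v,\ M_v\big)_{v\in[k]},$$
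*where the $M_v$ and $N_v$ are independent standard normal variables.*

This is the conclusion of [8, Theorem 2.15]. The hypotheses there include $A_i\ge i^{1/2+\delta}$ for all $i\ge I$ with $I=o(\sqrt{h_n})$, and they imply ours.

### 2.2. Examples

*Critical freezing.* Suppose that $(A_i)$ is a simple random walk conditioned to stay positive, so that (2.1) fails. Almost surely $A_n\to\infty$, so $Q_n$ is bounded. Corollary 2.6 therefore applies in its full range to both active and frozen vertices.

*Polynomial growth.* Suppose that $A_i\asymp i^\alpha$ with $0<\alpha<1$. Then $h_n\asymp n^{1-\alpha}$, and (2.2) holds exactly when $\alpha>1/2$. For $\alpha\le1/2$, take $k=2$, $\ell=0$ and $d_1=d_2=d$. Theorem 2.1 then shows that $\mathrm{err}\to0$ if and only if $d=o(n^\alpha)$.

*The exponent $\eta_*$ is optimal for $m\ge2$.* After step 1, repeat a block of $L$ attachment steps followed by $L$ freezing steps. Take $L\asymp F_n^{1-\eta}$ with $\eta_*<\eta<1$, so that $Q_n\asymp F_n^\eta$. Let $d\sim\log_\theta F_n$. In Lemma 3.1, a frozen vertex is selected at most $(m+1)\log(L+1)$ times on average before a small step is reached. This is less than $d$ by a constant factor. Hence $\lambda_d(\mathbb F_n)\le(1-m^{-2}+o(1))F_n\theta^{-d}$, so the explicit means are wrong, although Theorem 2.3 still applies.

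**Structure of the paper.** Section 3 introduces the coalescent and proves negative association. Section 4 proves Theorem 2.1 and the estimates for the means. Section 5 proves Theorem 2.3 and its consequences, and Section 6 proves Theorem 2.8.

## 3. The Kingman coalescent and negative association

### 3.1. The construction

We use the construction of [3, 8], with the frozen vertices named after their freezing steps. The vertex set $\mathcal V$ consists of $a_1,\dots,a_{A_n}$ and one vertex $f_i$ for each freezing step $i$. Start from the set of *roots* $R_n=\{a_1,\dots,a_{A_n}\}$, and perform the steps in the order $i=n,\dots,1$.

- If $x_i=-1$, put $R_{i-1}=R_i\cup\{f_i\}$.
- If $x_i=1$, *select* a uniform set $S_i\subseteq R_i$ of size $m_i+1$, and choose a uniform *loser* $L_i\in S_i$. Give $L_i$ the label $i$, and join it to the *winners* $W_i=S_i\setminus\{L_i\}$. Put $R_{i-1}=R_i\setminus\{L_i\}$.

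The result is the graph of Section 2, with its final active vertices named in uniformly random order and with $R_i$ as the active set at time $i$. Indeed, the two procedures produce the same set of named histories. Each is uniform on this set, because its number of options at every step is deterministic. Note that $\mathbb A_n$ and $\mathbb F_n$ are now deterministic subsets of $\mathcal V$. In this construction, "first" and "before" refer to the order $n,\dots,1$.

Put $e(a_v)=n$ and $e(f_i)=i-1$, and let $B_u$ be the step at which $u$ loses. Then $u\in R_i$ exactly when $B_u\le i\le e(u)$. The degree $D_u$ of $u$ is its number of wins. We write $T_1>T_2>\cdots$ for the steps at which $u$ wins, and set $p_u(j)=\mathbb P(D_u\ge j)$ and $\bar A_i=\max\{A_i,m+1\}$.

Fix $u$ and put $e=e(u)$. For attachment steps $i\le e$, let $\xi_i$ be independent Bernoulli variables with parameters $(m+1)/\bar A_i$. List the steps with $\xi_i=1$ as $\sigma_1>\sigma_2>\cdots$, setting $\sigma_j=1$ if there are fewer than $j$ of them. Finally, let
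$$\omega(t)=\prod\nolimits^+_{t\le i\le e}\min\{1,\theta(1-1/A_i)\}.$$

**Lemma 3.1.** *For every $j\ge1$ and every function $\phi$,*
$$\mathbb E\big[\mathbf 1\{D_u\ge j\}\phi(T_1,\dots,T_j)\big]=\theta^{-j}\,\mathbb E\big[\omega(\sigma_j)\phi(\sigma_1,\dots,\sigma_j)\big].$$
*In particular, $p_u(j)=\theta^{-j}\mathbb E\omega(\sigma_j)\le\theta^{-j}$ and $p_u(j+1)\le\theta^{-1}p_u(j)$.*

*Proof.* While $u$ is a root, it is selected at step $i$ with probability $(m_i+1)/A_i=(m+1)/\bar A_i$. Once selected, it wins with probability
$$\frac{m_i}{m_i+1}=\theta^{-1}\min\{1,\theta(1-1/A_i)\}.$$
The minimum differs from 1 only at small steps, where $\xi_i=1$ surely. The case of fewer than $j$ selections contributes nothing, since $\omega(1)=0$. The last claim holds because $\omega$ is increasing. ∎

Let $q_i(j)$ be the probability that a given member of $R_i$ wins at least $j$ of the steps $i,\dots,1$. Equivalently, it is the probability that a uniform active vertex at time $i$ has degree at least $j$. By Lemma 3.1, $q_i(j)\le\theta^{-j}$ for $j\geq0$.

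**Lemma 3.2.** *For $0\le i\le n$,*
$$\Psi_i:=\sum_{u:\,e(u)\ge i}\exp\big(-(h_{e(u)}-h_i)\big)\le A_i+1.$$
*In particular, $h_n\ge\log|\mathcal V|\ge\log\max\{A_n,n/2\}$.*

*Proof.* We use downward induction from $\Psi_n=A_n$. At a freezing step, $\Psi_{i-1}=\Psi_i+1$ and $A_{i-1}=A_i+1$. At an attachment step,
$$\Psi_{i-1}=\exp(-1/A_i)\Psi_i\le \exp(-1/A_i)(A_i+1)\le A_i=A_{i-1}+1.$$
For the last claim, take $i=0$. ∎

### 3.2. Negative association

Let $Y_u=(\mathbf 1\{u\in R_i\},\mathbf 1\{u\in W_i\})_{i\in[n]}$ record the history of $u$, with $W_i=\emptyset$ at freezing steps. The first half of the next proof adapts the argument of Joag-Dev and Proschan [15] for random permutations.

**Lemma 3.3.** *Let $U,U'\subseteq\mathcal V$ be disjoint. If $F$ is an increasing function of $(Y_u)_{u\in U}$ and $G$ is an increasing function of $(Y_u)_{u\in U'}$, then $\mathrm{Cov}(F,G)\le0$. In particular, the degrees $(D_u)_{u\in\mathcal V}$ are negatively associated.*

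*Proof.* First suppose that $F$ and $G$ are decreasing functions of $(B_u)_{u\in U}$ and $(B_u)_{u\in U'}$. We prove by induction on $i$ that their covariance, given the steps above $i$, is nonpositive. The case $i=0$ is trivial, and freezing steps involve no randomness.

At an attachment step, condition further on $L_i$. By induction it suffices to show that the conditional means $\bar F(L_i)$ and $\bar G(L_i)$ have nonpositive covariance. By symmetry, $\bar F$ is constant on $R_i\setminus U$, and $\bar G$ is constant on $R_i\setminus U'$. We may assume that both sets are nonempty, since otherwise one of the two functions is constant. Call the two values $F_0$ and $G_0$.

Let $v\in R_i\cap U$ and $v'\in R_i\setminus U$. Exchanging their names in steps $i,\dots,1$ maps the law given $L_i=v$ to the law given $L_i=v'$. It lowers $B_v$ and changes no other $B_u$ with $u\in U$. Hence $\bar F(v)\le F_0$, and the same argument applies to $G$. So $F_0-\bar F$ and $G_0-\bar G$ are nonnegative and have disjoint supports. Their covariance is therefore nonpositive.

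For general $F$ and $G$, condition on $B=(B_u)_{u\in\mathcal V}$. The sets $W_i$ are then independent uniform $m_i$-subsets of $R_{i-1}$. Their indicators are negatively associated [15], so $\mathrm{Cov}(F,G\mid B)\le0$. The conditional law of $W_i\cap U$ depends only on $R_{i-1}\cap U$, and it increases stochastically with this set. Thus $\mathbb E[F\mid B]$ is a decreasing function of $(B_u)_{u\in U}$, and likewise for $G$. The first part of the proof applies to these conditional means. ∎

We also need a standard consequence that goes back to Newman [17]. Let $(X_u)$ be negatively associated. Let $F$ and $G$ depend on disjoint sets $U$ and $U'$ of coordinates, and be 1-Lipschitz in each coordinate. Then
$$|\mathrm{Cov}(F,G)|\le\sum_{u\in U,\,v\in U'}|\mathrm{Cov}(X_u,X_v)|. \tag{3.1}$$
To see this, apply negative association to the increasing functions $\sum_{U}X_u\pm F$ and $\sum_{U'}X_v\pm G$, and add the resulting inequalities in pairs.

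## 4. The joint degree distribution

### 4.1. A change of measure

Fix distinct vertices $u_1,\dots,u_r$ and positive integers $d_1,\dots,d_r$. Put $\mathcal D=\{D_{u_v}\ge d_v\text{ for all }v\}$ and $s=\sum_v d_v$.

Call $u_v$ *pending* at step $i\le e(u_v)$ if it has been selected at fewer than $d_v$ steps above $i$. An attachment step is *bad* if it selects two pending vertices, or if it is small and selects one.

Define a law $\hat{\mathbb P}$ by changing one rule of the coalescent. Before the first bad step, whenever a pending vertex is selected, choose the loser uniformly among the other $m$ selected roots. Let $\pi$ be the $\hat{\mathbb P}$-probability that some step is bad.

**Lemma 4.1.** *We have $m^{-2}\pi\le1-\theta^s\mathbb P(\mathcal D)\le\pi$. If $\pi<1$, then also $d_{TV}(\mathbb P(\cdot\mid\mathcal D),\hat{\mathbb P})\le\pi$.*

*Proof.* Each forced win multiplies the likelihood ratio $\mathbb P/\hat{\mathbb P}$ by $\theta^{-1}$. If no step is bad, then no vertex is pending at step 1. So there are exactly $s$ forced wins, $\mathcal D$ occurs, and the ratio is $\theta^{-s}$. Histories without a bad step thus contribute exactly $1-\pi$ to $\theta^s\mathbb P(\mathcal D)$.

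Now fix a history up to and including the selection at the first bad step $i$, and suppose that $j$ pending vertices are selected there. All $j$ of them win with probability
$$1-\frac j{m_i+1}\le(1-m^{-2})\theta^{-j}.$$
For $j=1$ this holds because $m_i+1=A_i\le m$. For $j\ge2$ it holds because $\theta^j(1-j/(m+1))$ decreases in $j\geq 2$ and equals $1-m^{-2}$ at $j=2$.

If $w$ wins are still required after step $i$, they occur with probability at most $\theta^{-w}$, by Lemmas 3.1 and 3.3. So histories with a bad step contribute at most $(1-m^{-2})\pi$. This proves the first claim.

In particular, $\mathbb P(\mathcal D)\le\theta^{-s}$. Hence $\mathbb P(\cdot\mid\mathcal D)\ge\hat{\mathbb P}$ on the event that no step is bad, which gives the second claim. ∎

### 4.2. Proofs of the tail estimates

*Proof of Theorem 2.1.* Take $u_v=a_v$ for $v\le k$, and sample the remaining names from $\mathbb F_n$ independently of the coalescent. By Lemma 4.1, it suffices to estimate the average of $\pi$ over these names.

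(i) Give each $u_v$ a window $J_v$, consisting of the attachment steps in some interval with right endpoint $e(u_v)$. A vertex that is still pending below its window was selected fewer than $d_v$ times in it. Two given roots are both selected at step $i$ with probability at most $(m+1)^2/A_i^2$. Considering the first bad step, we obtain
$$\pi\le\sum_v\mathbf 1\{J_v\text{ contains a small step}\}+\sum_v\mathbb P\Big(\sum_{i\in J_v}\xi_i<d_v\Big)+\sum_{v<w}\ \sum_{i\in J_v\cap J_w}\frac{(m+1)^2}{A_i^2}. \tag{4.1}$$
In the second sum we only need windows without small steps.

For $v\le k$, take the window $(t,n]$. It contains a small step only if $\Sigma_t\ge m^{-2}$. If it contains none, Chernoff's inequality bounds its term in the second sum by $e^{-\gamma(h_n-h_t)}$, since $c<m+1$. Every pair involving an active vertex contributes at most $(m+1)^2\Sigma_t$.

For frozen vertices, fix $b\in(c/(m+1),1)$ and put $\Lambda=b\log(F_n/Q_n)$. Use the windows
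$$J(u)=\{i\le e(u):x_i=1,\ h_{e(u)}-h_i\le\Lambda\}.$$
Always $\sum_{i\in J(u)}1/A_i\le\Lambda+1$. If $J(u)$ has no small step, it does not contain step 1, so this sum exceeds $\Lambda$. Chernoff's inequality then gives the bound $e^{-\gamma\Lambda}$ in the second sum.

For a uniform frozen vertex $V$, Lemma 3.2 gives
$$\mathbb P(i\in J(V))\le e^\Lambda(A_i+1)/F_n .$$
Hence $J(V)$ contains a small step with probability at most $(m+1)(Q_n/F_n)^{1-b}$. Since we sample without replacement, a pair of frozen vertices contributes on average at most $(m+1)^2$ times
$$\sum\nolimits^+_i\frac{\mathbb P(i\in J(V))^2}{A_i^2}\le\frac{2e^\Lambda}{F_n}\,\mathbb E\sum_{i\in J(V)}\frac1{A_i}\le2(\Lambda+1)\Big(\frac{Q_n}{F_n}\Big)^{1-b}.$$
Inserting these bounds in (4.1) proves (i).

(ii) Let $t$ be maximal with $h_n-h_t\ge b\log A_n$. It exists by Lemma 3.2. For $i>t$, the same lemma gives $A_i+1\ge A_ne^{-(h_n-h_i)}\ge A_n^{1-b}$. Therefore $\Sigma_t\le2A_n^{b-1}(b\log A_n+1)$. Now apply (i) with $c/b$ in place of $c$.

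(iii) The sum $\sum^+_{t<i\le n}\xi_i$ has mean and variance at most $\mu$. By Chebyshev's inequality, each of $a_1$ and $a_2$ ceases to be pending within $(t,n]$, before any bad step, with probability at most $1/4$.

So, for each attachment step $i\in(t,n]$, with probability at least $1/2-\pi$ both vertices are pending at $i$ and no earlier step was bad. Both are then selected with probability at least $A_i^{-2}$, which makes $i$ the first bad step. Summing over $i$ gives $\pi\ge(1/2-\pi)\Sigma_t$, and hence $\pi\ge\min\{1,\Sigma_t\}/4$. ∎

*Proof of Corollary 2.2.* Given $\delta$, let $t$ be maximal with $h_t\le\delta h_n$. The sum in (2.2) is then $\Sigma_t$, and $0\le h_n-h_t-(1-\delta)h_n\le1$. Also $h_n\to\infty$ by Lemma 3.2.

For sufficiency, given $c$, choose $\delta$ with $c<(m+1)(1-\delta)$ and use part (i). For necessity, given $\delta$, choose $c\in((m+1)(1-\delta),m+1)$ and use part (iii) with $d_v=\lfloor ch_n\rfloor$. ∎

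*Proof of Proposition 2.5.* Let $\tau(u)$ be the largest small step that is at most $e(u)$, and put $z_\kappa=1-\kappa/(m+1)$. We have $\omega(\sigma_d)=1$ whenever $\sigma_d>\tau(u)$. Lemma 3.1 and Markov's inequality therefore give
$$0\le1-\theta^dp_u(d)\le\mathbb P\Big(\sum\nolimits^+_{\tau(u)<i\le e(u)}\xi_i<d\Big)\le z_\kappa^{-d}\exp\big(-\kappa(h_{e(u)}-h_{\tau(u)})\big).$$
On $U$, the function $\tau$ takes at most $Q(U)$ values. By Lemma 3.2,
$$\sum_{u\in U}\exp\big(-(h_{e(u)}-h_{\tau(u)})\big)\le(m+1)Q(U).$$
Average over $u\in U$ and use the concavity of $x\mapsto x^\kappa$. ∎

*Proof of Corollary 2.7.* Hoeffding's inequality holds for negatively associated variables, because their moment generating function is at most that of independent copies. Thus
$$\mathbb P\big(|Z_{\ge d}(U)-\lambda_d(U)|>\delta|U|\big)\le2e^{-2\delta^2|U|}.$$
For $U=\mathbb A_n$ this is summable in $n$. For $U=\mathbb F_n$ it is summable along the freezing steps, and the counts change only at those steps. The Borel–Cantelli lemma and Proposition 2.5 give the claim for $Z_{\ge d}$. Taking differences gives it for $Z_d$. ∎

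## 5. Poisson approximation for large degrees

### 5.1. A covariance inequality

Sums over $i$ in this section run over attachment steps $i\ge2$. Define
$$w_i(u,d)=\mathbb P(u\in W_i,\ D_u\ge d).$$

**Lemma 5.1.** *For $u\ne v$ and $d,d'\ge1$,*
$$0\le-\mathrm{Cov}\big(\mathbf 1\{D_u\ge d\},\mathbf 1\{D_v\ge d'\}\big)\le\sum_i\frac{w_i(u,d)\,w_i(v,d')}{m_i}.$$

*Proof.* The first inequality follows from Lemma 3.3. For the second, reveal the steps in the order $n,\dots,1$ and consider the Doob martingales of the two indicators.

The martingale of $u$ moves only at attachment steps with $u\in R_i$. Let $K_u$ be the number of wins of $u$ above such a step. The increment is the centred version of $\alpha_u\mathbf 1\{u\in W_i\}-\beta_u\mathbf 1\{u=L_i\}$, where
$$\alpha_u=q_{i-1}(d-K_u-1)-q_{i-1}(d-K_u),\qquad\beta_u=q_{i-1}(d-K_u)-\mathbf 1\{K_u\ge d\}. \tag{5.1}$$
Both coefficients are nonnegative, and $\alpha_u+\beta_u\le q_{i-1}(d-K_u-1)$. Define $\alpha_v,\beta_v$ in the same way, with $d'$.

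Write $A=A_i$. If $u,v\in R_i$, a direct calculation shows that the conditional covariance of the two increments is
$$-\frac1{A^2}\Big(\frac{m_i(A-m_i)}{A-1}\alpha_u\alpha_v+\beta_u\beta_v+\frac{m_i}{A-1}(\alpha_u\beta_v+\alpha_v\beta_u)\Big). \tag{5.2}$$
Its absolute value is at most $m_iA^{-2}H_uH_v$, where
$$H_u=\mathbf 1\{u\in R_i\}\,q_{i-1}(d-K_u-1)$$
and $H_v$ is defined likewise. These are increasing functions of $Y_u$ and $Y_v$, so $\mathbb E[H_uH_v]\le\mathbb EH_u\,\mathbb EH_v$ by Lemma 3.3. Finally, $w_i(u,d)=(m_i/A)\,\mathbb EH_u$. Summing over $i$ completes the proof. ∎

### 5.2. A bound that is uniform in the choice sequence

By Lemma 5.1, we need to control
$$\mathcal E(U,d)=\sum_i\frac1{m_i}\Big(\sum_{u\in U}w_i(u,d)\Big)^2.$$

**Proposition 5.2.** *For every $U\subseteq\mathcal V$ and $d\ge1$, we have $\mathcal E(U,d)\le C\lambda_d(U)\,\varepsilon_d$.*

We use two exponential tilts,
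$$y=\frac{2m+1}{2m},\qquad z=\frac{2m+1}{2m+2},$$
which satisfy $y=\theta z$ and $yz=1/\rho$. They are linked through the product
$$\Pi(i,e)=\prod\nolimits^+_{i<j\le e}\Big(1-\frac1{2\bar A_j}\Big).$$
For an attachment step $i$ with $2\le i\le e$, let $g(i,e)$ be the probability that a uniform out-neighbour of the vertex labelled $i$ has degree at least $d$ at time $e$.

**Lemma 5.3.** *We have $g(i,e)\le Cy^{-d}d^{-1/2}/\Pi(i,e)$.*

*Proof.* We work forwards in time. The out-neighbour is a uniform active vertex at time $i-1$, so its degree at that time has tail $q_{i-1}(j)\le\theta^{-j}$. It receives one edge at step $i$. It then receives a number $K$ of edges in $(i,e]$, and $K$ is independent of its earlier degree. We claim that
$$\mathbb P(K=k)\le\frac{Cy^{-k}}{\sqrt{1+k}\ \Pi(i,e)}\qquad(k\ge0). \tag{5.3}$$
The lemma follows by inserting (5.3) in $g(i,e)\le\sum_k\mathbb P(K=k)\,\theta^{-(d-1-k)_+}$. Indeed, since $1<y<\theta$, the terms decay geometrically on both sides of $k=d$. For $k<d$ we use $(1+k)(d-k)\ge d$ to handle the square root.

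*Step 1: an anticoncentration bound.* Let $S$ be a sum of independent Bernoulli variables, all but $N$ of which have parameter at most $3/4$. Then
$$\mathbb P(S=k)\le\frac{C(1+N)}{\sqrt{1+k}}. \tag{5.4}$$
This is trivial for $k\le4N$. If $k>4N$ and $\mathbb ES\le k/2$, Chebyshev's inequality gives the bound $2/k$. In the remaining case $\mathrm{Var}\,S\ge(\mathbb ES-N)/4\ge k/16$, and we use the standard bound $\max_k\mathbb P(S=k)\le C/\sqrt{\mathrm{Var}\,S}$ for Bernoulli sums.

*Step 2: tilting.* Let $\zeta$ be the last time in $[i,e]$ at which the vertex is active. Given $\zeta=t$, the variable $K$ is a sum of independent Bernoulli variables, one for each attachment step $j\in(i,t]$, with parameters $r_j=m/(\bar A_j-1)$.

Tilting by $y^K$ changes these parameters to $yr_j/(1+(y-1)r_j)$, which is at most $3/4$ when $A_j>2m$. Let $N_t$ count the attachment steps in $(i,t]$ with $A_j\le2m$. Then (5.4) gives
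$$\mathbb P(K=k\mid\zeta=t)\le\frac{C(1+N_t)y^{-k}}{\sqrt{1+k}}\prod\nolimits^+_{i<j\le t}\Big(1+\frac1{2(\bar A_j-1)}\Big).$$
For $a\ge2$ put
$$\chi(a)=\Big(1-\frac1{2a}\Big)\Big(1+\frac1{2(a-1)}\Big)=1+\frac1{4a(a-1)}.$$
Since $\Pi(i,e)\le\Pi(i,t)$ and $\chi$ is decreasing, we obtain
$$\Pi(i,e)\,\mathbb P(K=k\mid\zeta=t)\le\frac{Cy^{-k}}{\sqrt{1+k}}\,(1+N_t)\prod\nolimits^+_{i<j\le t}\chi(A_j). \tag{5.5}$$

*Step 3: pairing attachment steps with freezing steps.* Within $(i,t]$, the number of steps of $(A_j)$ from $a-1$ up to $a$ exceeds the number of steps from $a$ down to $a-1$ by at most one. Since $\prod_{a\ge2}\chi(a)<\infty$,
$$\prod\nolimits^+_{i<j\le t}\chi(A_j)\le C\prod\nolimits^-_{i<j\le t}\chi(A_{j-1}).$$
For the same reason $N_t\le2m+N_t'$, where $N_t'$ counts the freezing steps in $(i,t]$ with $A_{j-1}\le2m$. Consequently,
$$1+N_t\le C\Big(1+\frac1{16m}\Big)^{N_t'}\le C\prod\nolimits^-_{i<j\le t}\Big(1+\frac1{8A_{j-1}}\Big).$$
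The vertex survives a freezing step from level $a\ge2$ with probability $1-1/a$. This outweighs both factors, because
$$\Big(1-\frac1a\Big)\chi(a)\Big(1+\frac1{8a}\Big)\le\Big(1-\frac7{8a}\Big)\Big(1+\frac1{8a}\Big)\le1-\frac3{4a}.$$
Let $b_1,\dots,b_r$ be the values of $1/A_{j-1}$ at the successive freezing steps in $(i,e]$. Summing over the values of $\zeta$ gives
$$\mathbb E\Big[(1+N_\zeta)\prod\nolimits^+_{i<j\le\zeta}\chi(A_j)\Big]\le C\Big(\sum_{l\le r}b_l\prod_{l'<l}\big(1-\tfrac34b_{l'}\big)+\prod_{l\le r}\big(1-\tfrac34b_l\big)\Big)\le\frac{4C}3,$$
since the sum telescopes. Averaging (5.5) over $\zeta$ now proves (5.3). ∎

**Lemma 5.4.** *For every $u\in\mathcal V$, with $e=e(u)$,*
$$\sum_{i\le e}\frac{w_i(u,d)}{\Pi(i,e)}\le Cz^{-d}p_u(d).$$

*Proof.* Let $j\ge1$ and $J=\max\{j,d\}$. The variable $\omega(\sigma_J)$ is increasing in $(\xi_i)$, while $1/\Pi(\sigma_j,e)$ is decreasing. Lemma 3.1 and Harris's inequality for independent variables give
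$$\mathbb E\Big[\frac{\mathbf 1\{D_u\ge J\}}{\Pi(T_j,e)}\Big]=\theta^{-J}\,\mathbb E\Big[\frac{\omega(\sigma_J)}{\Pi(\sigma_j,e)}\Big]\le p_u(J)\,\mathbb E\Big[\frac1{\Pi(\sigma_j,e)}\Big]. \tag{5.6}$$
Since $\mathbb Ez^{\xi_l}=1-1/(2\bar A_l)$, the process
$$\frac{z^{\sum^+_{i<l\le e}\xi_l}}{\Pi(i,e)},\qquad i=e,\dots,0,$$
is a martingale with mean one. At the stopping time $i=\sigma_j-1$ it is at least $z^j/\Pi(\sigma_j,e)$. So the last expectation in (5.6) is at most $z^{-j}$.

The sum in the lemma equals the sum over $j\ge1$ of the left-hand side of (5.6). It is therefore at most
$$p_u(d)\sum_{j\ge1}z^{-j}\theta^{-(j-d)_+}\le Cz^{-d}p_u(d),$$
because $z<1<\theta z$. ∎

*Proof of Proposition 5.2.* If $e(v)\le e$, then $D_v$ is the degree of $v$ at time $e$. Hence, for $i\le e$,
$$\sum_{v:\,e(v)\le e}w_i(v,d)\le m_i\,g(i,e).$$
Expand the square in $\mathcal E(U,d)$, and order each pair so that $e(v)\le e(u)$. Lemmas 5.3 and 5.4 then yield
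$$\mathcal E(U,d)\le2\sum_{u\in U}\sum_{i\le e(u)}w_i(u,d)\,g(i,e(u))\le C(yz)^{-d}d^{-1/2}\sum_{u\in U}p_u(d)=C\lambda_d(U)\varepsilon_d.\qquad∎$$

### 5.3. The upper bounds and their consequences

Put $X_u^d=(D_u-d+1)_+=\sum_{j\ge d}\mathbf 1\{D_u\ge j\}$. By Lemma 5.1 and the Cauchy–Schwarz inequality,
$$\begin{aligned}\sum_{\substack{u\in U,\,v\in U'\\u\ne v}}\big|\mathrm{Cov}(X^d_u,X^{d'}_v)\big|&\le\sum_{j\ge d}\sqrt{\mathcal E(U,j)}\ \sum_{j\ge d'}\sqrt{\mathcal E(U',j)}\\&\le C\sqrt{\lambda_d(U)\varepsilon_d\,\lambda_{d'}(U')\varepsilon_{d'}}.\end{aligned} \tag{5.7}$$
The second line uses Proposition 5.2 and $\lambda_{j+1}(U)\le\theta^{-1}\lambda_j(U)$. Since $\theta^{-1}<\rho$, we also have
$$\sum_{u\in U}p_u(d)^2\le\theta^{-d}\lambda_d(U)\le C\lambda_d(U)\varepsilon_d. \tag{5.8}$$

*Proof of Theorem 2.3(i).* Write $Z=\sum_{u\in U}I_u$, where $I_u$ is the indicator of $\{D_u=d\}$ or of $\{D_u\ge d\}$. In both cases $I_u$ is a 1-Lipschitz function of the integer $X_u^d$. Also $\mu:=\mathbb EZ\ge\lambda_d(U)/(m+1)$, by Lemma 3.1. We may assume $\mu>0$.

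By the Stein–Chen method [2, Chapter 1], the distance to $\mathrm{Poi}(\mu)$ is at most the supremum of $|\mathbb E[\mu f(Z+1)-Zf(Z)]|$ over functions $f$ with Lipschitz constant at most $\min\{1,1/\mu\}$. This expectation equals
$$\sum_{u\in U}\Big(\mathbb EI_u\ \mathbb E\big[f(Z+1)-f(Z-I_u+1)\big]-\mathrm{Cov}\big(I_u,f(Z-I_u+1)\big)\Big).$$
By (3.1), (5.7) and (5.8), its absolute value is at most
$$C\min\{1,1/\mu\}\,\lambda_d(U)\varepsilon_d\le C\min\{1,\mu\}\,\varepsilon_d.\qquad∎$$

*Proof of Theorem 2.3(ii).* Let $X_u=X_u^d$ for active $u$, and $X_u=X_u^{d'}$ for frozen $u$. Let $H$ be a function of $(X_u)_{u\in\mathcal V}$ with values in $[0,1]$. We replace the $X_u$ by independent copies, one at a time.

When replacing $X_u$, condition on the copies already inserted, and let $X'$ denote the other original variables that remain. Write
$$H(X_u,X')=H(0,X')+\sum_{a\ge1}\mathbf 1\{X_u\ge a\}H_a(X'),\qquad H_a=H(a,\cdot)-H(a-1,\cdot).$$
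Each $H_a$ takes values in $[-1,1]$, so it is 2-Lipschitz in each integer coordinate. By (3.1), the replacement changes $\mathbb EH$ by at most
$$\sum_{a\ge1}\big|\mathrm{Cov}\big(\mathbf 1\{X_u\ge a\},H_a(X')\big)\big|\le2\sum_{v\ne u}|\mathrm{Cov}(X_u,X_v)|.$$
By (5.7), the total change is at most $C(\lambda_d(\mathbb A_n)\varepsilon_d+\lambda_{d'}(\mathbb F_n)\varepsilon_{d'})$.

For independent $X_u$, the point process $\sum_{u:X_u\ne0}\delta_{(u,X_u)}$ is within total variation distance $\sum_u\mathbb P(X_u\ne0)^2$ of the Poisson process with the same intensity. This follows by coupling each Bernoulli variable $\mathbf 1\{X_u\neq0\}$ with a Poisson variable. Now use (5.8). ∎

*Proof of Corollary 2.4.* For (i), apply Theorem 2.3(i) to the event $\{Z_{\ge d}(U)=0\}$, and use $\min\{1,\lambda\}\le2(1-e^{-\lambda})$.

The marginal statement in (ii) follows from Theorem 2.3(i) and the normal approximation of the Poisson law. For independence, take 1-Lipschitz functions of the two standardised counts. By (3.1) and (5.7), their covariance is $O(\sqrt{\varepsilon_d\varepsilon_{d'}})$. Applying this to sines and cosines shows that the joint characteristic function factorises in the limit. ∎

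*Proof of Corollary 2.6.* For $\kappa<1$ we have $\theta z_\kappa>1$. Summing the bound of Proposition 2.5 therefore gives
$$\sum_{j\ge d}|\mathbb EZ_j(U)-\nu_j|\le C_\kappa\,\nu_d\,z_\kappa^{-d}\big(Q(U)/|U|\big)^\kappa. \tag{5.9}$$
Since $\eta<\eta_*$, we can choose $\kappa$ so small that $-\log_\theta z_\kappa<\kappa(1-\eta)$. For $d\sim\log_\theta|U|$, the right-hand side of (5.9) is then at most a negative power of $|U|$. Together with Theorem 2.3(ii) and Corollary 2.4(ii), this proves (i) and the case $d\sim\log_\theta|U|$ of (ii).

For the other case take $\kappa=m+1-\sqrt{m(m+1)}\in(1/2,1)$, so that $z_\kappa=\theta^{-1/2}$. The right-hand side of (5.9) becomes
$$O\big(\sqrt{\nu_d}\,|U|^{1/2-\kappa}Q(U)^\kappa\big)=o(\sqrt{\nu_d}),$$
and Corollary 2.4(ii) applies again. ∎

### 5.4. Optimality of the rate

*Proof of Theorem 2.3(iii).* Fix $d$, let $A_i=i$, and put $\lambda=\mathbb EZ$. By Proposition 2.5, $\lambda\sim n\theta^{-d}$.

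We first bound the variance. Index the vertices by their labels. The indicators of $\{\deg_n(v)\ge d\}$ are negatively correlated, because the edges are given by independent uniform subsets. Hence
$$\mathrm{Var}\,Z\le\lambda-\sum_{v}\mathbb P(\deg_n(v)\ge d)^2.$$
For $s>0$, the degree of vertex $\lceil ne^{-s}\rceil$ converges in law to $\mathrm{Poi}(ms)$. By Fatou's lemma,
$$\liminf_{n\to\infty}\Big(1-\frac{\mathrm{Var}\,Z}\lambda\Big)\ge\theta^d\int_0^\infty e^{-s}\Big(\frac{e^{-ms}(ms)^d}{d!}\Big)^2ds=\binom{2d}d\frac{4^{-d}\rho^d}{2m+1}\ge\frac{\varepsilon_d}{4m+2}. \tag{5.10}$$

Next we show that $Z$ has Gaussian fluctuations. Its Doob martingale in the coalescent has bounded increments. By (5.1) and (5.2), the conditional variance of the increment at step $i$ is
$$v_i=\frac1i\sum_{u\in R_i}(m\alpha_u^2+\beta_u^2)-m\Big(\frac1i\sum_{u\in R_i}\alpha_u\Big)^2-\Big(\frac1i\sum_{u\in R_i}\beta_u\Big)^2+O(1/i).$$
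The main term is a Lipschitz function, uniformly in $i$ and $n$, of the $d$ proportions
$$i^{-1}\,|\{u\in R_i:K_u\ge j\}|,\qquad j\in[d].$$
By Lemma 3.3, each proportion has variance at most $1/i$. Thus $\mathbb E|v_i-\mathbb Ev_i|=O(i^{-1/2})$, with a constant depending on $m$ and $d$. It follows that $\sum_iv_i=\mathrm{Var}\,Z+o_{\mathbb P}(n)$.

Consider any subsequence along which $\mathrm{Var}\,Z/\lambda$ converges, say to $\varsigma^2$. The martingale central limit theorem [12, Corollary 3.1] shows that $(Z-\lambda)/\sqrt\lambda$ converges in law to $\varsigma N$, where $N$ is standard normal. The standardised Poisson variable converges to $N$. So the total variation distance is asymptotically at least
$$\mathbb P(|\varsigma N|\le1)-\mathbb P(|N|\le1)\ge(1-\varsigma^2)/C.$$
By (5.10), this is at least $\varepsilon_d/C$. ∎

## 6. Labels and greedy paths of high-degree vertices

*Proof of Theorem 2.8.* By (2.2) and a diagonal argument, choose $t=t(n)$ with $h_t=o(h_n)$ and $\Sigma_t\to0$. For large $n$, there is no small step in $(t,n]$. The proof of Theorem 2.1(i) gives $\pi\to0$ for the vertices $a_1,\dots,a_k$. By Lemma 4.1, we may therefore work under $\hat{\mathbb P}$ instead of conditioning on their degrees.

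Following [8], we track a set of roots $\mathcal C_v$ for each $v\in[k]$. Initially $\mathcal C_v=\{a_v\}$, and whenever $L_i\in\mathcal C_v$ we replace $\mathcal C_v$ by $W_i$. The member of $W_i$ with the largest label is the first of them to lose. Hence $u_n(a_v)$ is the number of steps $i\ge2$ with $L_i\in\mathcal C_v$.

*Steps above $t$.* Say that a step is a *clash* if $S_i$ meets two of the tracked sets. Before the first clash, these sets are disjoint and no step is bad. The conditional probability of a clash at step $i$ is then $O(A_i^{-2})$.

Say that $v$ *rings* at step $i$ in either of the following cases:

1. $a_v$ has not yet lost, and $a_v\in S_i$;
2. $a_v$ has already lost, and $L_i\in\mathcal C_v$.

Given a past without clashes, the probability that $v$ rings and there is no clash is $(m+1)/A_i+O(A_i^{-2})$ in the first case, and $m/A_i+O(A_i^{-2})$ in the second. Without a clash, at most one index rings. The first $d_v$ rings of $v$ are forced wins. Each later ring is a loss of $a_v$ with probability $1/(m+1)$, until that loss occurs.

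Compare this with $k$ independent processes in continuous time. Process $v$ rings at rate $m+1$ until its $(d_v+G_v)$-th ring, where $G_v\ge1$ is geometric with parameter $1/(m+1)$. After that it rings at rate $m$. Running these processes for time $1/A_i$ reproduces the transition just described, up to total variation distance $O(A_i^{-2})$. We can thus couple the two systems over all steps in $(t,n]$, with failure probability $O(\Sigma_t)=o(1)$.

Let $\Gamma_v$ be the time of the $(d_v+G_v)$-th ring of process $v$. The variables
$$M_{v,n}=\frac{d_v-(m+1)\Gamma_v}{\sqrt{d_v}}$$
are independent and asymptotically standard normal. Since $b_v<m+1$, with high probability $\Gamma_v<h_n-h_t$ for all $v$. On this event, and if the coupling succeeds,
$$h_{B_{a_v}}=h_n-\Gamma_v+O(1). \tag{6.1}$$
The steps above $t$ then contribute $1+P_v$ to $u_n(a_v)$. Given the $\Gamma_v$, the $P_v$ are independent Poisson variables with means $m(h_n-h_t-\Gamma_v)$.

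*Steps at most $t$.* On the same event no vertex is pending, so the remaining steps follow the ordinary coalescent. Let $c_i\in[m]$ be the size of $\mathcal C_v$ just before step $i\ge2$. The remaining contribution to $u_n(a_v)$ has compensator $\sum^+_{2\le i\le t}c_i/A_i$. Its martingale part has variance at most $mh_t=o(h_n)$.

A tracked set of size less than $m$ can only be created at a small step, and each such set is replaced at most once. Therefore
$$\hat{\mathbb E}\sum\nolimits^+_{2\le i\le t}\frac{m-c_i}{A_i}\le m\,\hat{\mathbb E}\sum\nolimits^+_{2\le i\le t}\mathbf 1\{c_i<m\}\frac{c_i}{A_i}\le mQ_n,$$
where the expectations are conditional on the steps above $t$. Since $Q_n=o(\sqrt{h_n})$, these steps contribute $mh_t+o_{\mathbb P}(\sqrt{h_n})$.

*Conclusion.* Adding the two contributions and standardising $P_v$, we obtain
$$u_n(a_v)=mh_n-\frac{m\,d_v}{m+1}+\frac{m\sqrt{d_v}}{m+1}\,M_{v,n}+\sqrt{mh_n-\frac{m\,d_v}{m+1}}\;N_{v,n}+o_{\mathbb P}(\sqrt{h_n}).$$
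Here the $M_{v,n}$ and $N_{v,n}$ converge jointly to independent standard normal variables. The squares of their coefficients sum to $mh_n-md_v/(m+1)^2$, and the share of the first tends to $r_v$. Together with (6.1), this proves the theorem. ∎
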